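\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\hd}{\mathsf h}
\newcommand{\tor}{\mathsf t}

\title{Undecidability of the K\"ahler Property within a Profinite Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm recognizes K\"ahler groups among the finitely presented, residually finite groups having the profinite completion of a certain fixed projective group. This strengthens the theorem of Du, Hao and Zhu that the profinite completion does not determine K\"ahlerness. Our groups are linear over $\Z$ and are fundamental groups of torus bundles over a surface. Recognizing the projective groups among them is as hard as recognizing projective groups among all finite presentations.
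\end{abstract}

\maketitle

\section{Introduction}

The finite covers of a smooth complex projective variety $X$ are algebraic, and they are classified by the profinite completion $\widehat{\pi_1(X)}$. In 1964, Serre \cite{Ser} found that this completion need not determine $\pi_1(X)$. One may still hope to read geometric properties of a group from its finite quotients. A basic such property is that of being a \emph{K\"ahler group}, the fundamental group of a compact K\"ahler manifold. If the manifold can be chosen to be a smooth projective variety, the group is called \emph{projective}.

Arapura and Libgober asked whether the profinite completion of a residually finite group determines its K\"ahlerness. Du, Hao and Zhu \cite[Theorem 1]{DHZ} showed that it does not. They constructed infinitely many pairs of arithmetic lattices with isomorphic profinite completions, of which exactly one is K\"ahler; see also the earlier lattices of Aka \cite{Aka}. Positive rigidity results inside the class of K\"ahler groups are proved in \cite{HLPSV}.

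These pairs do not tell us how much information is missing. By the \emph{genus} of a group $G$ we mean the class of finitely presented, residually finite groups whose profinite completion is isomorphic to $\widehat G$. If a genus has only finitely many members up to isomorphism, then its K\"ahler members can be recognized from their presentations, by searching for an isomorphism with a group on a finite list. This suggests the following question.

\begin{question}\label{q:main}
Let $G$ be a K\"ahler group. Is there an algorithm that decides, from a finite presentation of a group in the genus of $G$, whether that group is K\"ahler?
\end{question}

Our main theorem gives a negative answer (the groups are specified in Theorem~\ref{thm:specific}).

\begin{mainthm}\label{thm:main}
There are an aspherical smooth complex projective fivefold $X$ and an algorithm which turns every Turing machine $\mathsf M$ into a finite presentation of a group $G_{\mathsf M}$ with the following properties.
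\begin{enumerate}
\item The group $G_{\mathsf M}$ is linear over $\Z$, hence residually finite. It is the fundamental group of a closed aspherical $10$-manifold, and
\[
\widehat{G_{\mathsf M}}\cong\widehat{\pi_1(X)}.
\]
\item If $\mathsf M$ halts, then $G_{\mathsf M}\cong\pi_1(X)$.
\item If $\mathsf M$ does not halt, then no finite-index subgroup of $G_{\mathsf M}$ is K\"ahler.
\end{enumerate}
In particular, K\"ahlerness is undecidable in the genus of $\pi_1(X)$.
\end{mainthm}

Thus the profinite completion fails to determine K\"ahlerness even when it is supplemented by any computable invariant. Theorem~\ref{thm:main} contains \cite[Theorem 1]{DHZ}, with a single K\"ahler group serving for all the pairs: the genus of $\pi_1(X)$ meets infinitely many commensurability classes that contain no K\"ahler group (Corollary~\ref{cor:infinite}).

\begin{remark}
Residual finiteness is the essential constraint here. Section~\ref{sec:rabin} produces groups $Q_u$ with no nontrivial finite quotient, each either trivial or infinite, for which triviality is undecidable. The groups $Q_u*Q_u$ all have trivial profinite completion, and by Gromov's theorem \cite{Gro} only the trivial ones are K\"ahler. Of course, the nontrivial ones are not residually finite.
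\end{remark}

For projective groups, the degree of unsolvability in Theorem~\ref{thm:main} is the largest possible. Prescribing the profinite completion does not simplify the recognition problem at all.

\begin{mainthm}\label{thm:optimal}
There is an algorithm which turns an arbitrary finite presentation $\mathcal P$ into a finite presentation $\mathcal P'$ of a group in the genus of $\pi_1(X)$, such that the following are equivalent: $\mathcal P$ presents a projective group; $\mathcal P'$ presents a projective group; $\mathcal P'$ presents a K\"ahler group.
\end{mainthm}

The groups in Theorem~\ref{thm:main} have the form $\Z^8\rtimes_\rho\pi_1(\Sigma)$. Here $\Sigma$ is a closed surface and $\rho$ takes values in $\pi\times\pi$, where $\pi$ is the fundamental group of a Shimura curve $C$. We arrange that the image of $\rho$ is a fiber product over $Q_u$. This image is always profinitely dense, which gives the isomorphism of completions (Section~\ref{sec:bundles}), but it is all of $\pi\times\pi$ only when $Q_u$ is trivial (Section~\ref{sec:construction}). In that case the group comes from an abelian scheme. Otherwise $\rho$ has negative intersection number with a compact complex curve in an infinite cover of $C\times C$, and Hodge theory shows that this is impossible for a K\"ahler group (Section~\ref{sec:kahler}).

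\begin{remark}
Several ideas are taken from earlier work. Piwek \cite{Piw} varies the monodromy of extensions of free groups without changing their profinite completions. Fiber products were brought into decision problems by Mihailova and Miller (see \cite{Mil}), and into profinite rigidity by Platonov and Tavgen \cite{PT}. Bridson \cite{Bri} uses groups without finite quotients to prove undecidability results about profinite completions. Lemma~\ref{lem:rabin} is a form of the Adian--Rabin construction \cite{Rab}. Lemmas~\ref{lem:slide} and~\ref{lem:stable} belong to the stable classification of surface maps \cite{Liv,Zim,DT}, and our intersection number is a coincidence index in the sense of Nielsen theory.
\end{remark}

We do not settle the following question from \cite{DHZ}. Remark~\ref{rem:groth} explains why our groups cannot answer it.

\begin{question}\label{q:groth}
Suppose that a homomorphism between finitely presented, residually finite groups induces an isomorphism of profinite completions. If one of the two groups is K\"ahler, is the other one K\"ahler?
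\end{question}

\section{Preliminaries}

All surfaces denoted by $\Sigma$ are closed, connected and oriented. Homology has integer coefficients unless others are shown, and $\HH$ is the upper half-plane.

\subsection{Finite quotients and decision problems}

\begin{theorem}[\cite{DFPR}]\label{thm:dfpr}
Two finitely generated groups with the same finite quotients have isomorphic profinite completions.
\end{theorem}

\begin{theorem}[Novikov--Boone; see {\cite[Chapter 12]{Rot}}]\label{thm:nb}
There are a finitely presented group $U_0$ and an algorithm which assigns to each Turing machine a word in the generators of $U_0$, such that the word is trivial in $U_0$ if and only if the machine halts.
\end{theorem}

We also fix a finitely presented infinite simple group $S$ and an element $t\in S$ of infinite order. Thompson's group $T$ is such a group \cite{CFP}.

\subsection{Fibrations and variations of Hodge structure}

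The first result is Catanese's refinement of the Siu--Beauville theorem.

\begin{theorem}[{\cite[\S4]{Cat}}; see also {\cite[Chapter 2]{Py}}]\label{thm:cat}
Let $M$ be a compact K\"ahler manifold, let $\Lambda$ be the fundamental group of a closed orientable surface of genus at least $2$, and let $\psi\colon\pi_1(M)\to\Lambda$ be a surjection with finitely generated kernel. Then there are a compact Riemann surface $B$, a surjective holomorphic map $f\colon M\to B$ with connected fibers, and an isomorphism $\pi_1(B)\cong\Lambda$ under which $\psi=f_*$. Moreover, $f$ has no multiple fibers, and $\ker\psi$ is the image of the fundamental group of a smooth fiber.
\end{theorem}

\begin{theorem}[{\cite[1.12--1.13]{Del}}]\label{thm:del}
Let $B^\circ$ be the complement of a finite set in a compact Riemann surface. A local system on $B^\circ$ underlying a polarizable complex variation of Hodge structure is semisimple, and each of its irreducible summands underlies a polarizable complex variation of Hodge structure.
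\end{theorem}

\subsection{Shimura curves}\label{sec:shimura}

Let $\mathfrak O$ be a maximal order in an indefinite quaternion division algebra over $\Q$, and fix an isomorphism $\mathfrak O\otimes\R\cong M_2(\R)$. Let $\pi$ be a torsion-free finite-index subgroup of the group of units of reduced norm one. Then $\pi<\mathrm{SL}(2,\R)$, and $C=\pi\backslash\HH$ is a compact Riemann surface with fundamental group $\pi$. Its genus $g$ can be made arbitrarily large by shrinking $\pi$.

The curve $C$ carries a polarized abelian scheme $\mathcal A\to C$ of relative dimension two, whose monodromy on first homology is the action of $\pi$ on $\mathfrak O\cong\Z^4$ by left multiplication \cite[Chapter 43]{Voi}. As a real representation, $\mathfrak O\otimes\R$ is the sum of two copies of the standard representation of $\pi<\mathrm{SL}(2,\R)$. We write
\[
A=\pi\times\pi,\qquad V=\mathfrak O\oplus\mathfrak O\cong\Z^8,\qquad Z=C\times C,
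\]
with $A$ acting on $V$ factorwise. We identify $H_2(A)$ with $H_2(Z)$. Let $F\in H_2(Z)$ be the sum of the classes of $C\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times C$, and let $\Delta\subset Z$ be the diagonal. In the K\"unneth decomposition,
\begin{equation}\label{eq:diag}
[\Delta]=F+\delta,\qquad 0\ne\delta\in H_1(C)\otimes H_1(C).
\end{equation}

\section{On the Profinite Non-Rigidity of Torus Bundles over Surfaces}\label{sec:bundles}

\subsection{Handle slides}

In this subsection $H$ is an arbitrary group.

\begin{definition}
A \emph{surface representation} in $H$ is a homomorphism $\rho\colon\pi_1(\Sigma)\to H$. Its \emph{class} is $[\rho]=\rho_*[\Sigma]\in H_2(H)$. We write $\rho\sim\rho'$ if $\rho$ and $\rho'$ differ by an orientation-preserving, base point preserving homeomorphism of surfaces.
\end{definition}

The connected sum $\rho_1\#\rho_2$ is obtained from the pinching map $\Sigma_1\#\Sigma_2\to\Sigma_1\vee\Sigma_2$. On standard generators, it is the concatenation of the two lists of values. This operation respects $\sim$, and it is associative and commutative up to $\sim$. Classes add, and the image of $\rho_1\#\rho_2$ is generated by the two images.

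For $x\in H$, let $\hd(x)$ be the representation of the torus group sending the two standard generators to $x$ and $1$. We call it a \emph{handle}. It factors through $\Z$, so its class is zero. We abbreviate $\hd(x_1)\#\cdots\#\hd(x_\ell)$ to $\hd(x_1,\dots,x_\ell)$, and we write $\hd(1)^\ell$ for the sum of $\ell$ trivial handles.

The next two lemmas are known \cite{Liv,Zim,DT}. Their proofs are short, so we recall them.

\begin{lemma}\label{lem:slide}
If $\rho$ is surjective, then $\rho\#\hd(x)\sim\rho\#\hd(x')$ for all $x,x'\in H$.
\end{lemma}

\begin{proof}
Build the surface of $\rho\#\hd(x)$ from $\Sigma$ by attaching a tube at two small discs, centered at $p_0$ and $p_1$. The representation factors through the space obtained by collapsing the tube to an arc. This space has fundamental group $\pi_1(\Sigma,p_0)*\langle s\rangle$, where $s$ runs along the arc and returns by a fixed path in $\Sigma$. The element $s$ is sent to $x$.

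Drag the second disc around a loop in $\Sigma$, by an isotopy which fixes the first disc and finally returns the second disc to itself by the identity. The resulting homeomorphism extends over the tube. It acts trivially on $\pi_1(\Sigma,p_0)$ and replaces $s$ by $s\gamma$, and every $\gamma\in\pi_1(\Sigma,p_0)$ arises from a suitable loop. Now choose $\gamma$ with $\rho(\gamma)=x^{-1}x'$.
\end{proof}

\begin{lemma}\label{lem:stable}
If $\rho_1,\rho_2$ are surjective and $[\rho_1]=[\rho_2]$, then $\rho_1\#\hd(1)^{k_1}\sim\rho_2\#\hd(1)^{k_2}$ for some $k_1,k_2\ge0$.
\end{lemma}

\begin{proof}
The second oriented bordism group of $K(H,1)$ is $H_2(H)$. Hence the two maps $\Sigma_i\to K(H,1)$ extend over a connected oriented cobordism $W$. Choose a handle decomposition of $W$ consisting of $1$-handles followed by $2$-handles. The level surface between the two kinds of handles is obtained from $\Sigma_1$, and also from $\Sigma_2$, by attaching tubes whose meridians bound discs in $W$. Up to $\sim$ and conjugation in $H$, its representation is therefore both $\rho_1\#\hd(x_1,\dots,x_{k_1})$ and $\rho_2\#\hd(y_1,\dots,y_{k_2})$, for some $x_i,y_i\in H$.

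Conjugating a surjective representation amounts to precomposing it with an inner automorphism, and this is induced by a homeomorphism. Finally, Lemma~\ref{lem:slide} lets us replace all the $x_i$ and $y_i$ by $1$.
\end{proof}

\subsection{The bundle groups and their completions}

For a surface representation $\rho\colon\pi_1(\Sigma)\to A$ with $\Sigma$ of genus at least $2$, set
\[
G_\rho=V\rtimes_\rho\pi_1(\Sigma).
\]
If $\rho\sim\rho'$, then $G_\rho\cong G_{\rho'}$. The group $G_\rho$ is the fundamental group of an $8$-torus bundle over $\Sigma$, which is a closed aspherical $10$-manifold. It embeds in $(V\rtimes\mathrm{GL}(V))\times\pi_1(\Sigma)$, so it is linear over $\Z$, because surface groups are. A finite presentation of $G_\rho$ can be written down from the values of $\rho$ on standard generators.

\begin{proposition}\label{prop:profinite}
Let $\sigma$ be a surface representation in $A$ whose image maps onto every finite quotient of $A$. For each $\ell\geq1$, the profinite completion of $G_{\sigma\#\hd(x_1,\dots,x_\ell)}$ is independent of $x_1,\dots,x_\ell\in A$, up to isomorphism.
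\end{proposition}

\begin{proof}
Put $\rho=\sigma\#\hd(x_1,\dots,x_\ell)$ and $\rho'=\sigma\#\hd(1)^\ell$. Fix $n\ge1$, and let $\Phi$ be the image of $A$ in $\mathrm{GL}(V/nV)$. Since $\sigma$ maps onto $\Phi$, Lemma~\ref{lem:slide} shows that $\rho$ and $\rho'$ become equivalent as representations in $\Phi$. Thus $G_\rho/nV\cong G_{\rho'}/nV$. Every homomorphism from $G_\rho$ or $G_{\rho'}$ to a group of order $n$ kills $nV$. The two groups therefore have the same finite quotients, and Theorem~\ref{thm:dfpr} applies.
\end{proof}

\section{Profinitely Isomorphic Groups from a Word Problem}\label{sec:construction}

\subsection{Quotients whose triviality is undecidable}\label{sec:rabin}

Let $U$ be a finitely presented group with generators $x_1,\dots,x_r$, none of them trivial, and let $u$ be a word in these generators. In $U*S$, write $x^{(j)}=t^jxt^{-j}$, and define
\[
y_0=t^{4r+4},\qquad y_i=x_i^{(4i)}u^{(4i+1)}\quad(1\le i\le r),\qquad z_i=u^{(4i+2)}u^{(4i+3)}\quad(0\le i\le r).
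\]
Take a second copy of $U*S$, denoted with primes. Let $R(U,u)$ be the quotient of $(U*S)*(U'*S')$ by the $2r+2$ relations
\begin{equation}\label{eq:rabin}
y_i=z_i',\qquad z_i=y_i'\qquad(0\le i\le r).
\end{equation}

\begin{lemma}\label{lem:rabin}
The group $R(U,u)$ is normally generated by $u$ and $u'$. In particular, it is trivial if $u=1$ in $U$. If $u\ne1$ in $U$, then $U*S$ embeds in $R(U,u)$.
\end{lemma}

\begin{proof}
Killing $u$ and $u'$ kills all $z_i$ and $z_i'$, and hence all $y_i$ and $y_i'$. This kills the generators of $U$ and $U'$. It also kills a nontrivial element of each of the simple groups $S$ and $S'$. So the quotient is trivial.

Suppose that $u\neq1$. The kernel of the natural map $U*\langle t\rangle\to\Z/(4r+4)$ is the free product of $\langle y_0\rangle$ and the groups $t^jUt^{-j}$ with $0\le j\le 4r+3$. Each of $y_1,\dots,y_r,z_0,\dots,z_r$ is a product of nontrivial elements from two different factors, so it has infinite order. No factor is used twice. Hence the $2r+2$ elements $y_i,z_i$ freely generate a free group, and $R(U,u)$ is an amalgamated product of two copies of $U*S$ along this group.
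\end{proof}

We apply the lemma twice. First take the group $U_0*S$, where $U_0$ is given by Theorem~\ref{thm:nb}, and take for $u$ the element $t$ of its free factor $S$. The resulting finitely presented group contains $U_0$. It is normally generated by two elements, each lying in an infinite simple subgroup, so it has no nontrivial finite quotient. \emph{From now on, $U$ denotes this group}, with a fixed set of nontrivial generators $x_1,\dots,x_r$. For a word $u$ in these generators, put
\[
Q=(U*S)*(U'*S'),\qquad Q_u=R(U,u).
\]
The group $Q$ is finitely presented and has no nontrivial finite quotient; in particular, it is perfect. If $u=1$ in $U$, then $Q_u$ is trivial. If $u\ne1$ in $U$, then $t$ has nontrivial image in $Q_u$.

\subsection{Fiber products and an intersection number}

Choose $\pi$ in Section~\ref{sec:shimura} so that $Q$ can be generated by $g-1$ elements, and let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\pi$. Define a surjection $\theta\colon\pi\to Q$ by killing $a_1$ and all the $b_i$, and sending $a_2,\dots,a_g$ to generators of $Q$. Write $a=a_1$ and $b=b_1$, and choose $q\in\pi$ with $\theta(q)=t$.

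Let $K=\ker\theta$, and let $K_u\supseteq K$ be the kernel of $\pi\to Q_u$. Consider the subgroups
\[
P=\{(x,y)\in A: xy^{-1}\in K\}\ \subseteq\ P_u=\{(x,y)\in A: xy^{-1}\in K_u\}.
\]
By fixing lifts of the generators of $Q$, we can compute from $u$ words in $\pi$ that lift the $2r+2$ relators in \eqref{eq:rabin}. Let $w_1(u),\dots,w_{2r+2}(u)\in\pi\times\{1\}$ be these words, placed in the first factor of $A$.

\begin{lemma}\label{lem:fiber}
The group $P$ is finitely generated and maps onto every finite quotient of $A$. The group $P_u$ is generated by $P$ and $w_1(u),\dots,w_{2r+2}(u)$. If $u=1$ in $U$, then $P_u=A$. If $u\ne1$ in $U$, then $q\notin K_u$.
\end{lemma}

\begin{proof}
Each of $P$ and $P_u$ is generated by the diagonal copy of $\pi$ and the elements $(\kappa,1)$, where $\kappa$ runs over normal generators of $K$ or $K_u$, respectively. Since $Q$ is finitely presented, $K$ has finitely many normal generators. Since $Q$ has no nontrivial finite quotient, $K$ maps onto every finite quotient of $\pi$. Hence $K\times K\subseteq P$ maps onto every finite quotient of $A$. The remaining statements follow from Lemma~\ref{lem:rabin}.
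\end{proof}

The covering space $Z_u=P_u\backslash(\HH\times\HH)$ of $Z$ is an aspherical complex surface. As $P_u$ contains the diagonal copy of $\pi$, the image of the diagonal of $\HH\times\HH$ is a compact smooth curve $\Delta_u\subset Z_u$, which maps isomorphically onto $\Delta$.

\begin{definition}
For a surface representation $\lambda$ with image in $P_u$, let $\iota_u(\lambda)\in\Z$ be the intersection number of $\Delta_u$ with the class of $\lambda$ in $H_2(P_u)=H_2(Z_u)$.
\end{definition}

The number $\iota_u$ is additive under connected sum and vanishes on handles. For $\alpha,\beta\in K$, let $\tor(\alpha,\beta)$ be the representation of the torus group sending the standard generators to $(\alpha,1)$ and $(1,\beta)$. Its image lies in $P$, and its class in $H_2(Z)$ is $[\alpha]\otimes[\beta]$.

\begin{lemma}\label{lem:index}
\begin{enumerate}
\item For every surface representation $\tau$ with image in $P$, there is a constant $c$ such that $|\iota_u(\tau)|\le c$ for all $u$.
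\item There is a sign $\varepsilon=\pm1$ such that $\iota_u(\tor(a^m,b))=\varepsilon m$ for all $u$ and all $m\in\Z$.
\item If $u\neq1$ in $U$, then $\iota_u(\tor(a^m,qbq^{-1}))=0$ for all $m\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Realize $\tau$ by a smooth map to $Z$ that is transverse to $\Delta$, and let $c$ be the number of points in the preimage of $\Delta$. This map lifts to every $Z_u$. The lift is transverse to $\Delta_u$ and meets it in at most $c$ points of the source.

(2) and (3). Put $C_u=K_u\backslash\HH$. The representation $\tor(\alpha,\beta)$ is realized by the product of loops representing $\alpha$ and $\beta$ in $C_u$, followed by the covering $C_u\times C_u\to Z_u$. The preimage of $\Delta_u$ in $\HH\times\HH$ is $\{(z,\kappa z):z\in\HH,\ \kappa\in K_u\}$, so its preimage in $C_u\times C_u$ is exactly the diagonal. Up to a universal sign, $\iota_u(\tor(\alpha,\beta))$ is therefore the intersection number of $\alpha$ and $\beta$ in the surface $C_u$.

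The elements $a,b\in K$ generate the fundamental group of an embedded one-holed torus in $C$. Its preimage in $C_u$ is a disjoint union of homeomorphic copies, indexed by $\pi/K_u$. The classes $a,b\in\pi_1(C_u)$ are carried by the copy indexed by $1$, where they have the same intersection number $\pm1$ as in $C$. This proves (2). The class $qbq^{-1}$ is carried, up to free homotopy, by the copy indexed by $qK_u$. When $u\ne1$ this is a different copy, by Lemma~\ref{lem:fiber}. This proves (3).
\end{proof}

\subsection{Explicit construction of the representations}\label{sec:explicit}

Fix an integer $d\geq 2g+1$.

\begin{proposition}\label{prop:core}
There is a surface representation $\sigma$ in $A$, independent of $u$, such that:
\begin{enumerate}
\item the image of $\sigma$ is $P$;
\item $[\sigma]=2dF$ in $H_2(Z)$;
\item $\iota_u(\sigma)<0$ whenever $u\ne1$ in $U$.
\end{enumerate}
\end{proposition}

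\begin{proof}
As $Q$ is perfect, $K$ maps onto $H_1(C)$. With $\delta$ as in \eqref{eq:diag}, we can therefore write
\[
-2d\,\delta=\sum_i[\alpha_i]\otimes[\beta_i],\qquad\alpha_i,\beta_i\in K.
\]
Let $\tau$ be the connected sum of $2d$ copies of the diagonal representation $\pi\to A$, the tori $\tor(\alpha_i,\beta_i)$, and one handle for each element of a finite generating set of $P$. Then $\tau$ has image $P$ and class $2d[\Delta]-2d\delta=2dF$.

Take $c$ and $\varepsilon$ from Lemma~\ref{lem:index}, put $m=-\varepsilon(c+1)$, and define
\[
\sigma=\tau\ \#\ \tor(a^m,b)\ \#\ \tor(a^{-m},qbq^{-1}).
\]
The two new tori have images in $P$ and opposite classes in $H_2(Z)$. This gives (1) and (2). If $u\ne1$, then Lemma~\ref{lem:index} gives $\iota_u(\sigma)\le c-(c+1)+0=-1$.
\end{proof}

Let $e_1,\dots,e_{4g}$ generate $A$. For an integer $k\ge2r+2$, to be fixed in Section~\ref{sec:yes}, define
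\begin{align*}
\rho_*&=\sigma\ \#\ \hd(e_1,\dots,e_{4g})\ \#\ \hd(1)^k,\\
\rho_u&=\sigma\ \#\ \hd(1)^{4g}\ \#\ \hd\bigl(w_1(u),\dots,w_{2r+2}(u)\bigr)\ \#\ \hd(1)^{k-2r-2}.
\end{align*}
Both are obtained from $\sigma$ by adding $4g+k$ handles. The image of $\rho_u$ is $P_u$.

\begin{proposition}\label{prop:family}
For every word $u$ we have $\widehat{G_{\rho_u}}\cong\widehat{G_{\rho_*}}$. If $u=1$ in $U$, then $G_{\rho_u}\cong G_{\rho_*}$.
\end{proposition}

\begin{proof}
The first statement follows from Lemma~\ref{lem:fiber} and Proposition~\ref{prop:profinite}.

Suppose that $u=1$. Then $\sigma$ and the handles $\hd(w_i(u))$ together have image $P_u=A$. By Lemma~\ref{lem:slide}, we may change the first $4g$ trivial handles, one at a time, into $\hd(e_1),\dots,\hd(e_{4g})$. These new handles generate $A$, so the same lemma now lets us change each $\hd(w_i(u))$ into $\hd(1)$. Thus $\rho_u\sim\rho_*$.
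\end{proof}

\section{K\"ahlerness and Undecidability}\label{sec:kahler}

We now show that $G_{\rho_*}$ is projective when $k$ is large, and that $G_{\rho_u}$ has no K\"ahler subgroup of finite index when $u\neq1$.

\subsection{The K\"ahler group}\label{sec:yes}

\begin{proposition}\label{prop:kahler}
For all sufficiently large $k$, the group $G_{\rho_*}$ is the fundamental group of an aspherical smooth projective fivefold $X$.
\end{proposition}

\begin{proof}
A line bundle $L$ of degree $d\geq 2g+1$ on $C$ is very ample. Let $B_0\subset Z$ be a smooth curve in the linear system of $L\boxtimes L$. Its class is $dF$. By the Lefschetz hyperplane theorem, $B_0$ is connected and the induced representation $\lambda\colon\pi_1(B_0)\to A$ is surjective.

For $j\ge1$, let $B_j\to B_0$ be the double cover which is branched at $2j+2$ points of a disc and is trivial over the complement of that disc. It is a compact Riemann surface. The preimage of the disc has genus $j$ and two boundary circles, and it joins two copies of the complement. Hence the holomorphic map $B_j\to Z$ induces a representation equivalent to $\lambda\#\lambda\#\hd(1)^j$.

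The representations $\sigma\#\hd(e_1,\dots,e_{4g})$ and $\lambda\#\lambda$ are surjective, and both have class $2dF$. Apply Lemma~\ref{lem:stable} and add further trivial handles to both sides. We find that for every large $k$ there is $j\geq 1$ with $\rho_*\sim\lambda\#\lambda\#\hd(1)^j$.

Let $X\to B_j$ be the pullback of $\mathcal A\times\mathcal A\to Z$. It is a polarized abelian scheme of relative dimension four over a projective curve, so $X$ is a smooth projective fivefold. It is aspherical, and the zero section splits its fundamental group as $V\rtimes\pi_1(B_j)\cong G_{\rho_*}$.
\end{proof}

We fix one such $k\geq 2r+2$, and the corresponding $X$. Neither depends on $u$.

\subsection{The non-K\"ahler groups}

\begin{lemma}\label{lem:holo}
Let $\rho\colon\pi_1(\Sigma)\to A$ have class $nF$ with $n>0$, where $\Sigma$ has genus at least $2$. Suppose that $G_\rho$ has a K\"ahler subgroup of finite index. Then there are a connected finite cover $B\to\Sigma$, a complex structure on $B$ compatible with the orientation, and a holomorphic map $\widetilde B\to\HH\times\HH$ from the universal cover which is equivariant for $\rho|_{\pi_1(B)}$.
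\end{lemma}

\begin{proof}
Let $M$ be a compact K\"ahler manifold whose fundamental group $\Gamma$ has finite index in $G_\rho$. Let $\Lambda$ be the image of $\Gamma$ in $\pi_1(\Sigma)$. The kernel $V'=\Gamma\cap V$ has finite index in $V$, so it is finitely generated. Theorem~\ref{thm:cat} gives a fibration $f\colon M\to B$ inducing $\Gamma\to\Lambda$. The isomorphism $\pi_1(B)\cong\Lambda$ is induced by a homeomorphism from $B$ to the cover of $\Sigma$ defined by $\Lambda$. After replacing $M$ by its complex conjugate if necessary, we may assume that this homeomorphism preserves orientation.

Let $\rho_1,\rho_2\colon\Lambda\to\pi$ be the components of $\rho|_\Lambda$. Each defines a homotopy class of maps $B\to C$ of degree $n[\pi_1(\Sigma):\Lambda]>0$. Thus the image of $\rho_i$ has finite index in $\pi$, and is Zariski dense in $\mathrm{SL}_2$. Let $B^\circ\subseteq B$ be the set of regular values of $f$. Let $\mathbb L_i$ be the irreducible rank two complex local system on $B^\circ$ defined by $\rho_i\colon\Lambda\to\mathrm{SL}(2,\R)$.

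The fundamental group of a smooth fiber $M_b$ maps onto $V'$. This gives a surjection $H_1(M_b,\C)\to V\otimes\C$, which is equivariant for the monodromy over $B^\circ$. Now $\mathbb L_i$ is a summand of the local system defined by $V\otimes\C$, and it is self-dual. Hence it embeds in $R^1f_*\C|_{B^\circ}$. The latter underlies a variation of Hodge structure, polarized by the K\"ahler class. By Theorem~\ref{thm:del}, $\mathbb L_i$ underlies a polarized complex variation of Hodge structure.

By irreducibility, the flat Hermitian form of this variation is a real multiple of $\sqrt{-1}\det(v,\overline w)$. This form is indefinite, and its isotropic lines are the points of $\mathbb P^1(\R)$. The Hodge decomposition therefore consists of two lines. The smallest nonzero step of the Hodge filtration is a holomorphic line subbundle on which the form is definite. It defines a $\rho_i$-equivariant holomorphic map from the preimage of $B^\circ$ in $\widetilde B$ to $\mathbb P^1(\C)\smallsetminus\mathbb P^1(\R)$. Its domain is connected, so its values lie in one of the two half-planes. A half-plane is biholomorphic to a disc, so the map extends to $\widetilde B$ by the removable singularity theorem and the maximum principle.

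If the values lay in the lower half-plane, complex conjugation would give an antiholomorphic map $B\to C$ inducing $\rho_i$. Such a map has nonpositive degree, which is a contradiction. So both maps take values in $\HH$, and we take their product.
\end{proof}

\begin{theorem}\label{thm:nonkahler}
If $u\ne1$ in $U$, then no finite-index subgroup of $G_{\rho_u}$ is K\"ahler.
\end{theorem}

\begin{proof}
Handles have class zero in $H_2(P_u)$. By Proposition~\ref{prop:core}, we have $[\rho_u]=2dF$ in $H_2(Z)$ and $\iota_u(\rho_u)=\iota_u(\sigma)<0$.

Suppose that some finite-index subgroup is K\"ahler, and apply Lemma~\ref{lem:holo}. Let $e$ be the degree of the cover $B\to\Sigma$. Since $\rho_u$ has image $P_u$, the equivariant map descends to a holomorphic map $\phi\colon B\to Z_u$. As $Z_u$ is aspherical, $\phi_*[B]$ is $e$ times the class of $\rho_u$ in $H_2(Z_u)$.

The image of $\phi$ is not contained in $\Delta_u$. Indeed, its class in $H_2(Z)$ is $2deF$, which is not a multiple of $[\Delta]$ by \eqref{eq:diag}. Hence $\phi^*\Delta_u$ is an effective divisor on $B$, and
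\[
0\le\deg\phi^*\Delta_u=e\,\iota_u(\rho_u)<0.
\]
This is a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{theorem}\label{thm:specific}
For a word $u$ in the generators of $U$, let $G_u=\Z^8\rtimes_{\rho_u}\pi_1(\Sigma)$, with $\rho_u$ as in Section~\ref{sec:explicit}. A finite presentation of $G_u$ is computable from $u$. The group $G_u$ is linear over $\Z$, it is the fundamental group of a closed aspherical $10$-manifold, and $\widehat{G_u}\cong\widehat{\pi_1(X)}$. If $u=1$ in $U$, then $G_u\cong\pi_1(X)$. Otherwise $G_u$ has no K\"ahler subgroup of finite index.
\end{theorem}

\begin{proof}
The representation $\sigma$, the integer $k$ and the matrices by which the generators of $A$ act on $V$ are a finite amount of data, independent of $u$. The words $w_i(u)$ are computable from $u$. So the presentation is computable. Linearity and asphericity were noted in Section~\ref{sec:bundles}. The other statements are Propositions~\ref{prop:family} and~\ref{prop:kahler} and Theorem~\ref{thm:nonkahler}.
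\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $U_0$ embeds in $U$. By Theorem~\ref{thm:nb}, we can compute from $\mathsf M$ a word $u$ which is trivial in $U$ exactly when $\mathsf M$ halts. Take $G_{\mathsf M}=G_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
We first recall why the finite presentations of projective groups form a recursively enumerable set. A smooth complex projective variety is a fiber of a smooth projective family over an irreducible variety defined over $\overline\Q$. By Ehresmann's theorem, it is diffeomorphic to a fiber defined over $\overline\Q$. We can list all homogeneous systems of equations over $\overline\Q$ and retain those defining smooth varieties. Each such variety is a compact semialgebraic set and can be triangulated algorithmically \cite[Chapter 5]{BPR}. From the triangulation we test connectedness and obtain a presentation of the fundamental group. Applying all finite sequences of Tietze transformations gives the required enumeration.

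Given $\mathcal P$, let $\mathsf M$ be the machine which runs this enumeration and halts on finding $\mathcal P$. Let $\mathcal P'$ be the presentation of $G_{\mathsf M}$. The equivalences follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:infinite}
The genus of $\pi_1(X)$ contains infinitely many pairwise non-commensurable groups, none of which is commensurable with a K\"ahler group.
\end{corollary}

\begin{proof}
Finite-index subgroups of K\"ahler groups are K\"ahler. So if $\mathsf M$ does not halt, then $G_{\mathsf M}$ is not commensurable with a K\"ahler group. Suppose that these groups fell into finitely many commensurability classes, represented by $H_1,\dots,H_n$. Then $\mathsf M$ would fail to halt exactly when $G_{\mathsf M}$ is commensurable with some $H_i$. Commensurability of finitely presented groups is recursively enumerable, since one can list presentations of finite-index subgroups and search for an isomorphism. The machines that do not halt would then form a recursively enumerable set, which is false.
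\end{proof}

\begin{remark}\label{rem:groth}
When $u\neq 1$, no homomorphism between $G_u$ and $\pi_1(X)$, in either direction, induces an isomorphism of profinite completions. Such a homomorphism would be injective with profinitely dense image. However, a finitely generated dense subgroup $H$ of any $G_\rho$ is the whole group. Indeed, $H$ maps onto $\pi_1(\Sigma)$, because finitely generated subgroups of surface groups are separable \cite{Sco}. Thus $H\cap V$ is a submodule of $V$. If it were proper, it would lie in a proper submodule $W$ of finite index, and $HW$ would be a proper finite-index subgroup containing $H$. Question~\ref{q:groth} therefore requires a different construction.
\end{remark}

\end{document}
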